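\documentclass[DIV=9,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tabularx}

\newcommand{\MonInt}{\textsc{MonIsect}}
\newcommand{\SgpInt}{\textsc{SgpIsect}}
\newcommand{\SMP}{\textsc{Smp}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NSUB}{\mathsf{NSUBEXP}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vDS}{\mathbf{DS}}
\newcommand{\vDO}{\mathbf{DO}}
\newcommand{\vLDS}{\mathbf{LDS}}
\newcommand{\vLSl}{\mathbf{LSl}}
\newcommand{\vLI}{\mathbf{LI}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gH}{\mathrel{\mathcal{H}}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\Jle}{\le_{\mathcal{J}}}
\newcommand{\Jlt}{<_{\mathcal{J}}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Aut}{Aut}

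\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Intersection Problem for \\ Finitely Generated Varieties of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the intersection problem for regular languages given by morphisms to
  semigroups from a finitely generated variety $\vV$. The problem is known to
  be $\PSPACE$-complete if $\vV$ contains a monoid outside $\vDS$. We show that
  in every other case a non-empty intersection contains a word of length
  $2^{n^{o(1)}}$, where $n$ is the input size, and a word of polynomial length
  if the groups in $\vV$ are solvable. Unless
  $\PSPACE \subseteq \NSUB$, this determines all finitely generated varieties
  with a $\PSPACE$-complete intersection problem, and all finite semigroups with
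  a $\PSPACE$-complete subpower membership problem. In the solvable case it
  gives a dichotomy between $\NP$ and $\PSPACE$-completeness. The main
  ingredient is a zero-sum theorem: for every finite group $G$, each sequence of
  $2^{k^{o(1)}}$ elements of $G^k$ has a non-empty subsequence whose product, in
  the given order, is $1$.
\end{abstract}

\section{Introduction}

Deciding whether finitely many deterministic automata accept a common word is
$\PSPACE$-complete, by a theorem of Kozen~\cite{Kozen}. Beginning with the work
of Beaudry, McKenzie and Th\'erien~\cite{BMT}, much effort has gone into
finding out which algebraic properties of the input cause this hardness.
Fleischer and Kufleitner~\cite{FK} proposed to present the languages by
morphisms to finite monoids, and Fleischer~\cite{Fle} extended the question to
semigroups. For a variety $\vV$ of finite semigroups, given by multiplication
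tables, it reads as follows.

\medskip\noindent
\begin{tabularx}{\textwidth}{p{1.7cm}X}
  \hline
  \multicolumn{2}{l}{$\SgpInt(\vV)$} \\
  \hline
  \textsf{Input}: & Morphisms $h_i \colon A^+ \to S_i \in \vV$ and sets $P_i \subseteq S_i$, for $1 \le i \le k$ \\
  \textsf{Question}: & Is there a word $w$ with $h_i(w) \in P_i$ for all $i$? \\
  \hline
\end{tabularx}
\medskip

The version for varieties of monoids is called $\MonInt(\vV)$. It is shown
in~\cite{FK} to be $\NP$-hard for non-trivial $\vV$, to be in $\NP$ for
$\vV \subseteq \vDO$, and to be $\PSPACE$-complete for
$\vV \not\subseteq \vDS$. Here $\vDS$ consists of the monoids whose regular
$\mathcal{J}$-classes are subsemigroups, and $\vDO$ is the subvariety in which
these subsemigroups are orthodox. The authors ask for a dichotomy and
conjecture that the problem is in $\NP$ throughout $\vDS$. For semigroups,
hardness holds outside the variety $\vLDS$ of semigroups whose local monoids
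are in $\vDS$, and the range between $\vDO$ and $\vLDS$ is left open
in~\cite{Fle}.

The same gap appears in universal algebra, in the \emph{subpower membership
problem} of a fixed finite semigroup $S$.

\medskip\noindent
\begin{tabularx}{\textwidth}{p{1.7cm}X}
  \hline
  \multicolumn{2}{l}{$\SMP(S)$} \\
  \hline
  \textsf{Input}: & A set $A \subseteq S^k$ and a tuple $x \in S^k$ \\
  \textsf{Question}: & Is $x$ in the subsemigroup generated by $A$? \\
  \hline
\end{tabularx}
\medskip

Bulatov, Kozik, Mayr and Steindl~\cite[Problem~6.1]{BKMS} ask whether
$\SMP(S)$ is always in $\mathsf{P}$, $\NP$-complete or $\PSPACE$-complete.
This is known for commutative semigroups~\cite{BKMS}, for bands~\cite{SteBands},
and for combinatorial Rees matrix semigroups with or without an adjoined
identity~\cite{Ste}. Inverse semigroups, with inversion as an operation, are
classified in~\cite{FSTW}. Steindl~\cite{Ste} also gives a general sufficient
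condition for $\PSPACE$-completeness, which covers all $S \notin \vLDS$.

We prove that there is no further source of $\PSPACE$-hardness in any finitely
generated variety, under a complexity assumption. Let
$\NSUB = \bigcap_{\varepsilon > 0} \mathsf{NTIME}(2^{n^\varepsilon})$.

\begin{theorem}\label{thm:main}
  Let $\vV$ be a finitely generated variety of finite semigroups contained in
  $\vLDS$. Then $\SgpInt(\vV) \in \NSUB$. If all groups in $\vV$ are solvable,
  then $\SgpInt(\vV) \in \NP$.
\end{theorem}

Thus, unless $\PSPACE \subseteq \NSUB$, the problem $\SMP(S)$ is
$\PSPACE$-complete if and only if $S \notin \vLDS$, and likewise for the
intersection problem of a finitely generated variety. For finitely generated
varieties of monoids with solvable groups, the conjecture of~\cite{FK} is true.
Table~\ref{tab:summary} collects the results. Behind them lies an unconditional
dichotomy. Inside $\vLDS$, witnesses have subexponential length. Outside
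$\vLDS$, they can require exponential size even when compressed by
straight-line programs.

\begin{table}
  \centering
  \renewcommand{\arraystretch}{1.15}
  \begin{tabular}{|l|c|c|c|}
    \hline
    & $\MonInt(\vV)$ & $\SgpInt(\vV)$ & $\SMP(S)$ \\
    \hline
    $\NP$, if all groups are solvable & $\vV \subseteq \vDS$ & $\vV \subseteq \vLDS$ & $S \in \vLDS$ \\
    $\NSUB$ & $\vV \subseteq \vDS$ & $\vV \subseteq \vLDS$ & $S \in \vLDS$ \\
    \hline
    $\PSPACE$-complete \cite{FK,Fle,Ste} & $\vV \not\subseteq \vDS$ & $\vV \not\subseteq \vLDS$ & $S \notin \vLDS$ \\
    \hline
  \end{tabular}
  \caption{Complexity for finitely generated $\vV$ and finite $S$. The first two
  rows are proved in this paper.}
  \label{tab:summary}
\end{table}

Our method is to shorten many factors of a word at once. Each replacement
leaves an error in a group, and we look for a set of replacements whose errors
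cancel. This leads to the \emph{ordered Davenport constant} $\Dav(G)$ of Olson
and White~\cite{OW}, the least $m$ such that every sequence of $m$ elements of
$G$ has a non-empty subsequence with product~$1$. For solvable $G$, a polynomial
bound on $\Dav(G^k)$ follows easily from Olson's theorem~\cite{Olson}, and the
constant has been studied in detail for $p$-groups; see~\cite{GJM}. For
non-solvable $G$ we know of no earlier subexponential bound.

\begin{theorem}\label{thm:davenport}
  For every finite group $G$ we have
  $\log \Dav(G^k) \le 2^{O(\sqrt{\log k \,\log\log k})} = k^{o(1)}$.
\end{theorem}

There are two limits to what we prove. For non-solvable groups we obtain
$\NSUB$ and not $\NP$. We also do not settle the conjecture of~\cite{FK} for
varieties that are not finitely generated. For semigroups, finite generation
cannot simply be dropped; see Proposition~\ref{prop:lsl}.

We close the introduction with the standard observation that turns short words
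into algorithms.

\begin{proposition}\label{prop:guess}
  $\SgpInt(\vV)$ is in $\PSPACE$. If all positive instances of size $n$ have a
  witness of length at most $L(n)$, then a non-deterministic machine accepts
  them within $L(n) \cdot n^{O(1)}$ steps.
\end{proposition}
\begin{proof}
  Guess the witness one letter at a time and store only the $k$ images of the
  current prefix. The space bound follows from Savitch's Theorem.
\end{proof}

\section{Preliminaries}

\subparagraph{Words.}
A word $u$ is a \emph{factor} of $w$ if $w = puq$ for some possibly empty words
$p$ and $q$. A \emph{straight-line program} (SLP) is a context-free grammar
generating exactly one word. Its size is the total length of its right-hand
sides. Logarithms are to base $2$.

\subparagraph{Algebra.}
All semigroups other than $A^+$ are finite. We refer to~\cite{Alm,RS} for
background. We write $S^1$ for $S$ with an identity adjoined, $x^\omega$ for the
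idempotent power of $x$, and $\mathcal{R}, \mathcal{L}, \mathcal{H},
\mathcal{J}$ for Green's relations. An element is \emph{regular} if it is
$\mathcal{J}$-equivalent to an idempotent; its $\mathcal{R}$-class and its
$\mathcal{L}$-class then contain idempotents. For an idempotent $f$, let $R_f$
be its $\mathcal{R}$-class and $H_f$ its maximal subgroup. We use the following
standard facts.
\begin{itemize}
  \item[(G1)] If $xy \gJ x$, then $xy \gR x$. If $yx \gJ x$, then $yx \gL x$. In
    particular, $H_f$ consists of the elements of $fSf$ that are
    $\mathcal{J}$-equivalent to $f$.
  \item[(G2)] Let $r \in R_f$. Then $r' \gH r$ if and only if $r' = gr$ for some
    $g \in H_f$.
  \item[(G3)] Let $z \gL f$. Then $za \gR z$ if and only if $fa \gR f$. Left
    multiplication by $z$ maps $R_f$ bijectively onto the $\mathcal{R}$-class of
    $z$ and preserves $\mathcal{L}$-classes.
\end{itemize}

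A \emph{variety} is a class of finite semigroups closed under finite direct
products, subsemigroups and quotients. The variety $\var(S)$ generated by $S$
consists of the quotients of subsemigroups of powers of $S$. Every finitely
generated variety has this form. If $G$ is the direct product of the maximal
subgroups of $S$, then every group in $\var(S)$ belongs to $\var(G)$.

The \emph{local monoids} of $S$ are the subsemigroups $eSe$ with $e$ idempotent.
The varieties $\vLI$, $\vLSl$ and $\vLDS$ consist of the semigroups whose local
monoids are, respectively, trivial, idempotent and commutative, and in $\vDS$.
Two words of length at least $n$ are \emph{$n$-equivalent} if they have the same
prefix of length $n$, the same suffix of length $n$, and the same set of factors
of length $n+1$.

\begin{proposition}\label{prop:known}
  \begin{enumerate}
    \item If $z$ is an idempotent of a monoid $M \in \vDS$, then
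      $\{x \in M \mid z \Jle x\}$ is a submonoid of $M$ \textup{(see~\cite{Alm})}.
    \item A semigroup $S$ is in $\vLSl$ if and only if there is an $n$ such that
      every morphism $A^+ \to S$ identifies $n$-equivalent words
      \textup{\cite{BS,McN}}.
  \end{enumerate}
\end{proposition}

\subparagraph{Sequences over Groups.}
A \emph{subproduct} of a sequence $g_1, \dots, g_m$ is the product of a
subsequence, taken in the given order. The empty subsequence gives $1$. We call
a subproduct \emph{non-empty} if it comes from a non-empty subsequence. By the
pigeonhole principle $\Dav(G) \le \abs{G}$, and $\Dav$ does not increase when
passing to subgroups or quotients. If $N$ is normal in $G$, then
\begin{equation}\label{eq:ext}
  \Dav(G) \le \Dav(N) \cdot \Dav(G/N),
\end{equation}
because each of $\Dav(N)$ consecutive pieces of length $\Dav(G/N)$ has a
non-empty subproduct in $N$. For a prime $p$ we have
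$\Dav((\mathbb{Z}/p\mathbb{Z})^k) = k(p-1)+1$ by~\cite{Olson}.

We call a function $F$ \emph{slow} if
$\log F(x) \le 2^{O(\sqrt{\log x \log\log x})}$. Polynomials and products of slow
functions are slow, and so is $F(cx)$ for slow $F$ and constant $c$. Slow
functions are bounded by $2^{x^{o(1)}}$.

\section{Connections to Other Problems}

Upper bounds for $\SgpInt$ carry over to the other two problems of the
introduction.

\begin{proposition}\label{prop:connections}
  For every semigroup $S$, the problem $\SMP(S)$ is log-space reducible to
  $\SgpInt(\var(S))$. If $\vV$ is the variety of monoids generated by $M$, then
  $\MonInt(\vV)$ is log-space reducible to $\SgpInt(\var(M))$. Moreover,
  $M \in \vLDS$ if and only if $M \in \vDS$.
\end{proposition}
\begin{proof}
  For $\SMP(S)$, regard $A$ as an alphabet, let $h_i$ map a tuple to its $i$-th
  entry, and let $P_i = \{x_i\}$. For $\MonInt(\vV)$, test the empty word
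  separately and restrict the morphisms to $A^+$. Finally, $M$ is one of its own
  local monoids, and the defining property of $\vDS$ passes to subsemigroups.
\end{proof}

\section{Hardness Results}

Let $S \notin \vLDS$. Then some local monoid $eSe$ has a regular
$\mathcal{J}$-class that is not a union of groups. Hence there are
$s, t \in eSe$ with $sts = s$ such that $s$ does not generate a group.
Equivalently, $s^2 \Jlt s$. Steindl~\cite[Theorem~1.4]{Ste} proves that
$\SMP(S)$ is $\PSPACE$-complete whenever $S$ has elements $s, t, e$ such that
$sts = s$, $se = s$, $te = t$, and $s$ does not generate a group. Together with
Proposition~\ref{prop:connections}, this gives the last row of
Table~\ref{tab:summary} for semigroups.

The same elements yield an unconditional lower bound. As in~\cite{Ste}, the
values $s$ and $st$ serve as the two states of a memory cell.

\begin{proposition}\label{prop:lower}
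  Let $S \notin \vLDS$ and $r \ge 2$. There are an alphabet $A$ of size $4r+1$, a
  morphism $h \colon A^+ \to S^{4r+1}$ and a word $w$ such that every SLP for a
  word $w'$ with $h(w') = h(w)$ has size at least $(2^r-1)/r$.
\end{proposition}
\begin{proof}
  We simulate a binary counter with tokens. For $1 \le j \le r$ and
  $b, c \in \{0,1\}$ there are a coordinate $(j,b)$, meaning that bit $j$ is $b$,
  and a coordinate $[j,c]$, meaning that the head is at bit $j$ with carry $c$.
  The letter $a_{j,b,c}$ takes tokens from $(j,b)$ and $[j,c]$. It puts tokens on
  $(j, b \oplus c)$ and on $[j+1, bc]$, or on $[1,1]$ instead of the latter if
  $j = r$. Its value at a coordinate is $s$ if it only takes, $t$ if it only
  puts, $st$ if it does both, and $e$ otherwise. A start letter $\#$ has the
  value $st$ at $[1,1]$ and at all $(j,0)$, and $s$ elsewhere. In one further
  coordinate, $\#$ has the value $s$ and all other letters have the value $ts$.

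  Consider a word beginning with $\#$. As long as it takes tokens only where
  there are some, its value is $st$ at the coordinates with a token and $s$ at
  the others. Note that $st \ne s$, since $st$ is idempotent. Taking a missing
  token creates the factor $s^2$, after which the value stays strictly
  $\mathcal{J}$-below $s$. In each configuration exactly one letter avoids this.
  The resulting run consists of rounds of $r$ letters, each of which spells out
  the counter and increments it.

  Let $w$ consist of $\#$ and the first $2^r - 1$ rounds, and let
  $h(w') = h(w)$. The last coordinate forces $w'$ to contain $\#$, because
  $ts \ne s$. It also forbids any letter in front of a $\#$, which would create
  $s^2$. Hence $w'$ follows the run and ends in the same configuration as $w$.
  This configuration first occurs at the end of $w$, so $w$ is a prefix of $w'$.
  Thus $w'$ has at least $2^r-1$ distinct factors of length $r$. A word with an
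  SLP of size $m$ has at most $mr$ such factors~\cite{Cha}.
\end{proof}

Next we show that Theorem~\ref{thm:main} needs the variety to be finitely
generated. For automata and dot-depth one, a statement of this kind is proved
in~\cite{Arr}.

\begin{proposition}\label{prop:lsl}
  $\SgpInt(\vLSl)$ is $\PSPACE$-complete.
\end{proposition}
\begin{proof}
  We reduce from corridor tiling~\cite{Chl}. Given tiles with coloured edges, a
  width $n$ in unary, a first row and a last row, this problem asks for a tiling
  of some height. A letter is a tile together with a column number, and a tiling
  is written row by row. A word encodes a tiling if and only if it satisfies the
  following $n+3$ conditions.
  \begin{itemize}
    \item Adjacent letters have cyclically consecutive columns, and they match
      horizontally unless the second is in column $1$.
    \item The word begins with the first row. It ends with the last row.
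    \item For each $j$: there is no factor of length $n+1$ whose only letters of
      column $j$ are its first and last letter, with these two not matching
      vertically.
  \end{itemize}
  Each condition is invariant under $n$-equivalence, so its syntactic semigroup
  is in $\vLSl$ by Proposition~\ref{prop:known}.

  These semigroups have polynomial size. For the first condition, the class of a
  word $x$ is determined by its end letters and by whether $x$ violates the
  condition. For the prefix condition, it is determined by the first letter of
  $x$, by $\min(\abs{x},n)$, and by whether $x$ agrees with the first row from
  the column of that letter onwards, as far as both extend. The suffix condition
  is dual. For column $j$, it suffices to know whether $x$ violates the
  condition, its first and last letter of column $j$, and their distances from
  the respective ends, capped at $n$. If there is no such letter,
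  $\min(\abs{x},n)$ suffices. Each condition has a deterministic automaton of
  polynomial size, so the tables can be computed in polynomial time.
\end{proof}

The intersection problem for idempotent commutative monoids is in
$\NP$~\cite{FK}. Hence Proposition~\ref{prop:lsl} also shows that, unless
$\NP = \PSPACE$, the conjecture of~\cite{Fle} that $\MonInt(\vV) \in \NP$ implies
$\SgpInt(\mathbf{LV}) \in \NP$ is false.

\section{A Small Model Property for $\vLDS$}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:small}
  For every finitely generated variety $\vV \subseteq \vLDS$ there are a constant
  $c$ and a slow function $F$ with the following property. Let
  $h_i \colon A^+ \to S_i \in \vV$ be morphisms for $1 \le i \le k$, and let
  $N = \abs{S_1} + \dots + \abs{S_k}$. Then for every $w \in A^+$ there is a word
  $w'$ of length at most $\abs{A}^c F(N)$ with $h_i(w') = h_i(w)$ for all $i$. If
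  all groups in $\vV$ are solvable, then $F$ can be taken to be a polynomial.
\end{theorem}

By Propositions~\ref{prop:guess} and~\ref{prop:connections}, this implies
Theorem~\ref{thm:main} and the first two rows of Table~\ref{tab:summary}. In the
solvable case we obtain a complete classification.

\begin{corollary}
  Let $\vV$ be a finitely generated variety of semigroups whose groups are
  solvable. Then $\SgpInt(\vV)$ is in $\mathsf{AC}^0$ if $\vV \subseteq \vLI$,
  it is $\PSPACE$-complete if $\vV \not\subseteq \vLDS$, and it is
  $\NP$-complete otherwise.
\end{corollary}
\begin{proof}
  It is shown in~\cite{Fle} that the problem is $\NP$-hard for
  $\vV \not\subseteq \vLI$, and that each member of $\vLI$ lies in a variety
  whose intersection problem is in $\mathsf{AC}^0$. The rest follows from
  Table~\ref{tab:summary}.
\end{proof}

\subsection{The Group Case}

The essential case of Theorem~\ref{thm:davenport} is that of a non-abelian
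simple group $T$, which we now fix. Let $\pi_i \colon T^k \to T$ be the $i$-th
projection, and let $T_i \le T^k$ be the $i$-th direct factor. A \emph{strip} is
a subgroup of $T^k$ isomorphic to $T$. Its \emph{support} is the set of
coordinates at which it is non-trivial. At each of these, the projection of the
strip is an isomorphism.

Let $H \le T^k$. A coordinate $i$ is \emph{full} for $H$ if $\pi_i(H) = T$. Two
full coordinates $i$ and $j$ are \emph{linked} if $\pi_i$ and $\pi_j$ have the
same kernel on $H$, that is, if $\pi_j = \alpha \circ \pi_i$ on $H$ for some
$\alpha \in \Aut(T)$. The classes of linked coordinates are the \emph{clusters}
of $H$. The first lemma is a quantitative form of Scott's lemma~\cite{Scott},
proved by the usual balanced commutator argument; compare~\cite{BaSe}.

\begin{lemma}\label{lem:cluster}
  There is a polynomial $\lambda = \lambda(k)$ with the following property. Let
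  $H \le T^k$ be generated by $X$, and let $C$ be a cluster of $H$. Then
  \[
    \Delta_C = \{g \in H \mid \pi_j(g) = 1 \text{ for all } j \notin C\}
  \]
  is a strip with support $C$, and it is normal in $H$. Every element of $H$
  agrees on $C$ with an element of $\Delta_C$. Every element of $\Delta_C$ is a
  product of at most $\lambda$ elements of $X \cup X^{-1}$.
\end{lemma}
\begin{proof}
  Fix $i \in C$ and let $j \notin C$. The group $\pi_i(H \cap \ker \pi_j)$ is
  normal in $T$. If it were trivial, then $T$ would be a quotient of $\pi_j(H)$,
  and $j$ would be full and linked to $i$. So it equals $T$. The projection of
  $H$ to the coordinates $i$ and $j$ has at most $\abs{T}^2$ elements. Hence, for
  each $t \in T$, some word over $X$ of length at most $\abs{T}^2$ has the value
  $t$ at $i$ and $1$ at $j$.

  We claim that for every set $J$ of at most $2^r$ coordinates outside $C$ and
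  every $t \in T$, some word over $X \cup X^{-1}$ of length at most
  $\abs{T}^2 (4\abs{T})^r$ has the value $t$ at $i$ and is trivial on $J$. For
  the induction step, split $J$ into halves $J_1$ and $J_2$. The element $t$ is a
  product of at most $\abs{T}$ commutators, and the commutator of a word trivial
  on $J_1$ with a word trivial on $J_2$ is trivial on $J$. This proves the claim.

  Taking $r = \lceil \log k \rceil$ shows that $\pi_i(\Delta_C) = T$, with words
  of polynomial length. An element of $H$ is determined on $C$ by its value at
  $i$, and the remaining statements follow.
\end{proof}

We call the groups $\Delta_C$ the \emph{cluster strips} of $H$, or of any
sequence generating $H$. A subproduct can use each term only once and cannot
invert it, so the words of Lemma~\ref{lem:cluster} are not directly available.
A growth argument, in the spirit of~\cite{BaSz}, still produces a coset.

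\begin{lemma}\label{lem:coset}
  There is a polynomial $\rho = \rho(k)$ with the following property. Let
  $\Delta$ be a cluster strip of each of the sequences $B_1, \dots, B_\rho$ over
  $T^k$. Then there is an element $\gamma$ normalizing $\Delta$ such that all
  elements of $\gamma\Delta$ are subproducts of the concatenation
  $B_1 \cdots B_\rho$.
\end{lemma}
\begin{proof}
  Let $\eta = 1/(2\lambda\abs{T})$ and $\rho = k\abs{T}/\eta$, so that
  $(1+\eta)^\rho > \abs{T}^k$. Let $X_s$ be the set of subproducts of
  $B_1 \cdots B_s$, with $X_0 = \{1\}$. These sets increase, and so
  $\abs{X_s} \le (1+\eta)\abs{X_{s-1}}$ for some $s \le \rho$.

  Put $X = X_{s-1}$ and $e(g) = \abs{Xg \setminus X}$. For each term $g$ of $B_s$
  we have $Xg \subseteq X_s$, and hence $e(g) \le \eta\abs{X}$. Moreover,
  $e(g^{-1}) = e(g)$ and $e(gg') \le e(g) + e(g')$. By Lemma~\ref{lem:cluster},
  $e(g) \le \lambda\eta\abs{X}$ for all $g \in \Delta$. Summing over $\Delta$, at
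  most half of the elements $\gamma \in X$ satisfy
  $\gamma\Delta \not\subseteq X$. Any other $\gamma \in X$ is as required, since
  all terms of the sequences normalize $\Delta$.
\end{proof}

Let $G_0$ be the direct product of all proper subgroups of $T$. Write
$d(k) = \Dav(T^k)$ and $d_0(k) = \Dav(G_0^k)$. The next proposition is the core
of the paper. Large clusters are few, and they can be eliminated by a recursive
call on few coordinates. Small clusters have few possible strips, so the same
strips recur. Either the recurring strips generate a small group, or they let us
adjust a third of the coordinates freely.

\begin{proposition}\label{prop:recursion}
  There is a constant $c$, depending only on $T$, such that for all integers
  $b \ge 2$ and $k \ge 12b^2$,
  \[
    d(k) \le d(\lfloor 3k/4 \rfloor) \cdot d(\lfloor k/b \rfloor) \cdot d_0(k) \cdot k^{cb^2}.
  \]
\end{proposition}
\begin{proof}
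  Call a strip \emph{small} if its support has at most $b$ elements. There are at
  most $\nu = (k\abs{\Aut(T)})^b$ small strips. Let $p = \lfloor 3k/4 \rfloor$ and
  $q = b\lambda\nu^b$. Consider a sequence over $T^k$ that consists of $6kq+1$
  \emph{segments}, where each segment consists of $2\nu\rho\, d(p)$
  \emph{blocks} and each block has $d(\lfloor k/b \rfloor)\, d_0(k)$ terms. Its
  length is at most the claimed bound for a suitable $c$. Assume, for a
  contradiction, that $1$ is not a non-empty subproduct.

  A small strip is \emph{frequent} in a segment $\sigma$ if it is a cluster strip
  of at least $\rho\, d(p)$ blocks of $\sigma$. Let $K_\sigma$ be the group
  generated by the strips frequent in $\sigma$.

  \medskip\noindent\emph{Claim 1. Let $\Delta$ be frequent in $\sigma$, and let
  $P'$ be a set of at most $p$ coordinates. Then there is an element $\gamma$,
  trivial on $P'$, such that all elements of $\gamma\Delta$ are subproducts of
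  $\sigma$.}

  \smallskip
  By Lemma~\ref{lem:coset}, we obtain cosets
  $\gamma_1\Delta, \dots, \gamma_{d(p)}\Delta$ of subproducts from successive
  parts of $\sigma$, where each $\gamma_u$ normalizes $\Delta$. Some non-empty
  subproduct $\gamma$ of $\gamma_1, \dots, \gamma_{d(p)}$ is trivial on $P'$. The
  product of the corresponding cosets is $\gamma\Delta$.

  \medskip\noindent\emph{Claim 2. For every segment $\sigma$, more than $k/2$
  clusters of $K_\sigma$ are singletons.}

  \smallskip
  At most $\nu\rho\, d(p)$ blocks of $\sigma$ have a small cluster strip that is
  not frequent. So at least $d(p)$ blocks have none. Let $B$ be one of them.
  Project the group generated by $B$ to its non-full coordinates and to one
  coordinate from each cluster with more than $b$ elements. The image embeds in
  $G_0^k \times T^{\lfloor k/b \rfloor}$. By~\eqref{eq:ext}, the block $B$ has a
  non-empty subproduct that is trivial at all these coordinates, and hence on all
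  clusters with more than $b$ elements. By Lemma~\ref{lem:cluster}, this
  subproduct lies in the product of the small cluster strips of $B$, and
  therefore in $K_\sigma$.

  We thus have $d(p)$ successive non-empty subproducts in $K_\sigma$. Since
  $K_\sigma$ is generated by strips, each coordinate is full or trivial for it.
  So $K_\sigma$ embeds in $T^r$, where $r$ is its number of clusters. If
  $r \le p$, then $1$ is a non-empty subproduct. Hence $r > 3k/4$, and at least
  $2r - k > k/2$ clusters are singletons.

  \medskip\noindent\emph{Claim 3. If $\{i\}$ is a cluster of $K_\sigma$, then
  there are strips $\Delta_1, \dots, \Delta_b$, frequent in $\sigma$ and not
  necessarily distinct, with $T_i \subseteq (\Delta_1 \cdots \Delta_b)^\lambda$.}

  \smallskip
  Choose a frequent strip $\Delta_1$ whose support contains $i$. For each
  $j \ne i$ in this support there is a unique $\alpha \in \Aut(T)$ with
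  $\pi_j = \alpha \circ \pi_i$ on $\Delta_1$. This relation fails on $K_\sigma$,
  so it fails on some frequent strip. Add one such strip for each $j$, and pad
  the list by repetitions. In the group generated by the list, $i$ is full and
  is not linked to any of these $j$. Nor is it linked to a coordinate outside the
  support of $\Delta_1$. So $\{i\}$ is a cluster of this group, with cluster
  strip $T_i$, and Lemma~\ref{lem:cluster} proves the claim.

  \medskip
  Set the first segment aside. Call one of the other $6kq$ segments $\sigma$
  \emph{good for $i$} if $\{i\}$ is a cluster of $K_\sigma$. Let $M$ be the set of
  coordinates with at least $kq$ good segments, and let $P$ be its complement.
  Claim~2 gives $6kq \cdot k/2 < 6kq\abs{M} + k \cdot kq$. Hence $\abs{M} > k/3$
  and $\abs{P} < 2k/3$.

  We assign to the coordinates $i \in M$ pairwise disjoint intervals $I_i$ of
  segments, such that $I_i$ contains $q$ segments that are good for $i$. To do
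  so, scan the segments from left to right. As soon as the current interval
  contains $q$ good segments for a coordinate not yet served, assign it to that
  coordinate and begin a new interval. Each unserved coordinate loses at most $q$
  good segments per interval, so all of $M$ is served.

  Fix $i \in M$. There are at most $\nu^b$ lists of $b$ small strips. Hence
  Claim~3 yields the same list $\Delta_1, \dots, \Delta_b$ for $b\lambda$ segments
  of $I_i$. Let $U$ be the union of the supports of these strips. Then
  $\abs{U} \le b^2 \le k/12$, and so $\abs{P \cup U} \le p$. Apply Claim~1 with
  $P' = P \cup U$ to these segments from left to right, using the strips
  $\Delta_1, \dots, \Delta_b$ in cyclic order. The resulting elements $\gamma$
  are trivial on $U$, so they commute with all of
  $\Delta_1, \dots, \Delta_b$. Their product $\gamma_i$ is trivial on $P$, and
  the subproducts of $I_i$ include
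  \[
    \gamma_i\, (\Delta_1 \cdots \Delta_b)^\lambda \supseteq \gamma_i\, T_i .
  \]

  Finally, the first segment has a non-empty subproduct $\gamma_0$ that is
  trivial on $P$. Multiply $\gamma_0$ and the cosets $\gamma_i T_i$ in the order
  of their intervals. As each $T_i$ is normal in $T^k$, the result is a coset
  $\gamma \prod_{i \in M} T_i$ with $\gamma$ trivial on $P$. This coset contains
  $1$ and consists of non-empty subproducts, a contradiction.
\end{proof}

For the application we need all groups of a finitely generated variety, and not
only direct powers. Let $\delta_G(\kappa)$ be the maximum of $\Dav(H)$ over all
groups $H \in \var(G)$ with $\abs{H} \le 2^\kappa$. Since
$\Dav(G^k) \le \delta_G(k \log\abs{G})$, the following theorem contains
Theorem~\ref{thm:davenport}.

\begin{theorem}\label{thm:groups}
  For every finite group $G$, the function $\delta_G$ is slow. If $G$ is
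  solvable, then $\delta_G$ is bounded by a polynomial.
\end{theorem}
\begin{proof}
  Every $H \in \var(G)$ is the image $\varphi(U)$ of a subgroup $U \le G^m$. If
  $N$ is normal in $G$, then $\varphi(U \cap N^m)$ is a normal subgroup of $H$ in
  $\var(N)$, with quotient in $\var(G/N)$. By~\eqref{eq:ext},
  \begin{equation}\label{eq:delta}
    \delta_G \le \delta_N \cdot \delta_{G/N}.
  \end{equation}
  We use induction on $\abs{G}$. By~\eqref{eq:delta}, we may assume that $G$ is
  simple. If $G$ has prime order $p$, then $H$ is elementary abelian and
  $\delta_G(\kappa) \le p\kappa + 1$. This proves the solvable case.

  Now let $G = T$ be non-abelian. By~\eqref{eq:delta} and induction,
  $\delta_{G_0}$ is slow, and hence so is $d_0$. Let $V$ be the product of the
  cluster strips of $U$. By Lemma~\ref{lem:cluster}, it is a power of $T$, and it
  is the kernel of the projection of $U$ to its non-full coordinates. Thus
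  $\varphi(V)$ is a power of $T$ and $H/\varphi(V) \in \var(G_0)$. It follows that
  $\delta_T(\kappa) \le d(\lfloor\kappa\rfloor)\, \delta_{G_0}(\kappa)$, and it
  remains to show that $d$ is slow.

  Let $f = \log d$. This function is monotone, with $f(0) = 0$ and
  $f(k) \le k \log\abs{T}$. Fix a large $K$ and put
  \[
    b = \big\lceil 2^{\sqrt{\log K \log\log K}} \big\rceil, \qquad
    g = \log d_0(K) + c b^2 \log K + 12 b^2 \log\abs{T} .
  \]
  For $1 \le k \le K$ we have
  $f(k) \le f(\lfloor 3k/4 \rfloor) + f(\lfloor k/b \rfloor) + g$. This is
  Proposition~\ref{prop:recursion} if $k \ge 12b^2$, and otherwise $f(k) \le g$.
  Expanding the first summand $s = \lceil 3\log K \rceil + 1$ times gives
  $f(k) \le s \cdot (f(\lfloor k/b \rfloor) + g)$. Applying this
  $r = \lfloor \log K / \log b \rfloor + 1$ times gives $f(K) \le 2 g s^r$. Both
  $g$ and $s^r$ are at most $2^{O(\sqrt{\log K \log\log K})}$.
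\end{proof}

\subsection{The General Case}

We reduce a semigroup of $\vLDS$ to one of $\vLSl$ by a sequence of quotients,
and we lift short words along each quotient. The quotients are the classical
letter mapping representations of Krohn and Rhodes; see~\cite[Chapter~4]{RS}.

For $a, b \in S$, let $a \sim_r b$ if every regular $z \in S$ with $za \gR z$ or
$zb \gR z$ satisfies $za \gH zb$. By (G3), it suffices to test idempotent $z$.
The relation $\sim_r$ is the kernel of the partial right action of $S$ on its
regular $\mathcal{L}$-classes, in which $a$ sends the class of $z$ to that of
$za$ provided that $za \gR z$. In particular, it is a congruence. We write $S_r$
for the quotient, and we define $\sim_\ell$ and $S_\ell$ dually.

The first lemma says that this process can only stop in $\vLSl$. The auxiliary
congruence in its proof is the Rhodes radical with respect to local
groups~\cite{RS}; for related decompositions see~\cite{CE}.

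\begin{lemma}\label{lem:stop}
  Let $S \in \vLDS$. If $\sim_r$ and $\sim_\ell$ are both trivial, then
  $S \in \vLSl$.
\end{lemma}
\begin{proof}
  Define a congruence $\theta$ by letting $a \mathrel{\theta} b$ if, for all
  idempotents $f$ and all $u, v \in S^1$,
  \[
    fuavf \gJ f \iff fubvf \gJ f .
  \]
  If $a \mathrel{\theta} b$ and $z$ is regular, then $za \gR z$ implies
  $zb \gR z$. Indeed, by (G3) we may assume that $z = f$ is idempotent. Then
  $favf = f$ for some $v$, so $fbvf \gJ f$, and $fb \gR f$ by (G1). Dually,
  $az \gL z$ implies $bz \gL z$.

  We show that $\theta$ is trivial. Suppose that $a \mathrel{\theta} b$ with
  $a \ne b$. Since $a \not\sim_r b$, there is a regular $z$ such that $za$ and
  $zb$ are $\mathcal{R}$-equivalent to $z$ but not $\mathcal{H}$-equivalent to
  each other. So there exist pairs of regular, $\theta$-related elements that are
  $\mathcal{R}$- or $\mathcal{L}$-equivalent but not $\mathcal{H}$-equivalent. Let
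  $(a,b)$ now be such a pair with minimal $\mathcal{J}$-class. By symmetry, assume
  that $a \gR b$. Let $z$ be regular with $az \gL z$ or $bz \gL z$. Then both
  hold, and $z \Jle a$. If $z \Jlt a$, then $az \gH bz$ by minimality. If
  $z \gJ a$, then $az \gR a \gR b \gR bz$ by (G1), and again $az \gH bz$. Hence
  $a \sim_\ell b$, a contradiction.

  It remains to show that $a \mathrel{\theta} a^2$ and $ab \mathrel{\theta} ba$
  for all $a, b$ in a local monoid $M = eSe$. Fix $f, u, v$ and let
  $U = \{x \in M \mid fuxvf \gJ f\}$. It suffices to prove that $ab \in U$ holds
  if and only if both $a \in U$ and $b \in U$. This is clear if $U$ is empty, so
  let $x_0 \in U$. Let $g$ be the inverse of $fux_0vf$ in $H_f$, and put
  $p = fue$ and $q = evfg$. Then $px_0q = f$, and $x \in M$ lies in $U$ if and
  only if $pxq \in H_f$. The element $z = x_0qp$ is an idempotent of $M$, and
  $f = pzx_0q$. We claim that $U$ equals
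  \[
    W = \{x \in M \mid z \Jle x \text{ in } M\}.
  \]
  If $x \in U$, then $(pxq)^m = f$ for some $m \ge 2$. Hence
  $z = x_0q(pxq)^m p = z \cdot x \cdot q(pxq)^{m-1}p$, and $x \in W$. Conversely,
  let $x \in W$. By Proposition~\ref{prop:known}, $W$ is a submonoid. It contains
  $z$ and $qp$, and so it contains $zxqp = x_0q(pxq)p$. Therefore
  $f \Jle z \Jle pxq$ in $S$, and $x \in U$ by (G1). Since $W$ is closed under
  products and under taking factors in $M$, we are done.
\end{proof}

The second lemma shows that one sequence of quotients works for a whole finitely
generated variety.

\begin{lemma}\label{lem:variety}
  If $S' \in \var(S)$, then $S'_r \in \var(S_r)$ and $S'_\ell \in \var(S_\ell)$.
\end{lemma}
\begin{proof}
  Let $\varphi \colon U \to S'$ be a surjective morphism from a subsemigroup $U$
  of $S^m$. Let $a, b \in U$ be $\sim_r$-related in every coordinate. We show that
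  $\varphi(a) \sim_r \varphi(b)$. Then $S'_r$ is a quotient of the image of $U$
  in $(S_r)^m$, and the other statement is dual.

  By the symmetry between $a$ and $b$, consider an idempotent $z' \in S'$ with
  $z'\varphi(a) \gR z'$. Choose $v \in U^1$ with $z'\varphi(av) = z'$ and an
  idempotent $z \in U$ with $\varphi(z) = z'$. Let $f = (zavz)^\omega$. Then
  $\varphi(f) = z'$ and $fz = f$, so $faw = f$ for some $w \in U$. In particular,
  $fa \gR f$ in every coordinate. By assumption and (G2), we have $fb = gfa$ for
  some $g$ in the maximal subgroup of $S^m$ at $f$. Now $g = gfaw = fbw$ belongs
  to $U$. Hence $\varphi(g) \in H_{z'}$ and
  $z'\varphi(b) = \varphi(g)\, z'\varphi(a)$. By (G2),
  $z'\varphi(b) \gH z'\varphi(a)$.
\end{proof}

The third lemma connects these quotients with the Davenport constant. Its first
step, which finds a factor in front of which an idempotent can be inserted, is
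a one-sided version of the isolated occurrences of~\cite{FK}.

\begin{lemma}\label{lem:exchange}
  Let $h_i \colon A^+ \to S_i$ be morphisms for $1 \le i \le k$, and let
  $N \ge \abs{S_1} + \dots + \abs{S_k}$. Let $D$ be such that
  $\Dav(H_1 \times \dots \times H_k) \le D$ for all subgroups $H_i$ of $S_i$. Let
  $m = ND + 1$, and let $u_1, \dots, u_m$ and $u'_1, \dots, u'_m$ be words with
  $h_i(u_t) \sim_r h_i(u'_t)$ for all $i$ and $t$. Then there is a non-empty set
  $I$ of indices such that replacing $u_t$ by $u'_t$ for all $t \in I$ changes
  none of the images $h_i(u_1 \cdots u_m)$. The same holds for $\sim_\ell$.
\end{lemma}
\begin{proof}
  As $t$ increases, the $\mathcal{R}$-class of $h_i(u_1 \cdots u_t)$ changes at
  most $\abs{S_i} - 1$ times. This makes fewer than $N$ changes in total. So there
  are indices $a \ge 1$ and $b = a + D \le m$ with
  $h_i(u_1 \cdots u_a) \gR h_i(u_1 \cdots u_b)$ for all $i$.

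  Fix $i$, and let $p = h_i(u_1 \cdots u_a)$ and $x = h_i(u_{a+1} \cdots u_b)$.
  Choose $y \in S_i^1$ with $pxy = p$, and put $f_i = (xy)^\omega$. Then
  $pf_i = p$ and $f_ix \gR f_i$. Let $r_a = f_i$ and $r_t = r_{t-1}h_i(u_t)$ for
  $a < t \le b$. All these elements are $\mathcal{R}$-equivalent to $f_i$, and in
  particular they are regular. By the definition of $\sim_r$ and by (G2),
  \[
    r_{t-1}\, h_i(u'_t) = g_{t,i}\, r_t \quad \text{for some } g_{t,i} \in H_{f_i}.
  \]
  Let $I \subseteq \{a+1, \dots, b\}$, and let $x'$ be the image under $h_i$ of
  $u_{a+1} \cdots u_b$ after the replacements in $I$. Induction on $t$ gives
  \[
    f_i x' = \Big( \prod_{t \in I} g_{t,i} \Big)\, r_b ,
  \]
  where the product is taken in increasing order of $t$.

  The tuples $(g_{t,1}, \dots, g_{t,k})$ form a sequence of length $D$ in
  $H_{f_1} \times \dots \times H_{f_k}$. Choose a non-empty $I$ for which their
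  product is the identity. Then, for every $i$, we have $f_ix' = r_b = f_ix$ and
  hence $px' = pf_ix' = pf_ix = px$. The proof for $\sim_\ell$ is dual.
\end{proof}

We can now prove the small model property.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
  Let $\vV = \var(S)$, and let $G$ be the direct product of the maximal subgroups
  of $S$. Starting from $S^{(0)} = S$, let $S^{(j+1)}$ be $(S^{(j)})_r$ or
  $(S^{(j)})_\ell$, chosen to be smaller than $S^{(j)}$, for as long as this is
  possible. By Lemma~\ref{lem:stop}, we reach some $S^{(t)} \in \vLSl$ with
  $t < \abs{S}$. Apply the same sequence of operations to each $S_i$. This gives
  quotients $S_i^{(j)}$ and induced morphisms
  $h_i^{(j)} \colon A^+ \to S_i^{(j)}$. By Lemma~\ref{lem:variety}, we have
  $S_i^{(j)} \in \var(S^{(j)})$.

  Let $L_j$ be the least number such that, for every word, some word of length at
  most $L_j$ has the same images under $h_1^{(j)}, \dots, h_k^{(j)}$. We have to
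  bound $L_0$.

  We begin with $L_t$. Let $n$ be the number given by
  Proposition~\ref{prop:known} for $S^{(t)}$. It depends only on $S$. Identities
  pass from $S^{(t)}$ to $\var(S^{(t)})$, so each $h_i^{(t)}$ identifies
  $n$-equivalent words. View a word of length at least $n$ as a walk whose
  vertices are its factors of length $n$ and whose edges are its factors of length
  $n+1$. Mark the first use of each edge. Any $\abs{A}^n$ consecutive unmarked
  steps contain a closed walk, and deleting it yields a shorter $n$-equivalent
  word. Hence $L_t \le n + 3\abs{A}^{2n+1}$.

  Now let $j < t$. A product of subgroups of $S_1^{(j)}, \dots, S_k^{(j)}$ lies in
  $\var(G)$ and has order at most $2^N$. So Lemma~\ref{lem:exchange} applies with
  $D = \delta_G(N)$ and $m = ND+1$. Suppose that a word has length at least
  $m(L_{j+1}+1)$. Then it begins with $u_1 \cdots u_m$, where each factor has
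  length $L_{j+1}+1$. Each of these factors has a shorter counterpart with the
  same images at level $j+1$. At level $j$, the images of a factor and of its
  counterpart are therefore related by $\sim_r$ or by $\sim_\ell$, whichever was
  used to form $S^{(j+1)}$. By Lemma~\ref{lem:exchange}, we can make at least one
  of these replacements, and possibly others, without changing the images of the
  word at level $j$. The word becomes shorter. Thus
  $L_j + 1 \le m(L_{j+1}+1)$, and altogether
  \begin{equation}\label{eq:final}
    L_0 \le \big(n + 1 + 3\abs{A}^{2n+1}\big) \cdot \big(N \delta_G(N) + 1\big)^{\abs{S}} .
  \end{equation}
  The theorem follows from Theorem~\ref{thm:groups}.
\end{proof}

\section{Summary and Outlook}

For finitely generated varieties, $\vLDS$ is the exact border between
subexponential and exponential witnesses. Unless $\PSPACE \subseteq \NSUB$, it is
also the exact border of $\PSPACE$-completeness, both for the intersection
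problem and for subpower membership. If all groups are solvable, the problems
are in $\NP$ on the easy side of the border.

What separates our result from an $\NP$ upper bound for all finitely generated
subvarieties of $\vLDS$ is a question about groups alone: is $\Dav(T^k)$ bounded
by a polynomial in $k$ for every non-abelian simple group $T$? By the proof of
Theorem~\ref{thm:groups} and by~\eqref{eq:final}, a positive answer would remove
the solvability assumption everywhere. We do not know the answer even for
$T = A_5$. It also remains to be seen whether the same border holds when the
languages are given by automata with transition semigroups in a finitely
generated variety.

\end{document}
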